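\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A short proof of the rate of local least squares for locally
stationary Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mammen's rate of convergence for the local least
squares estimator in a multivariate Hawkes model with time-dependent baseline
hazard and kernel functions. The Gram matrix of the criterion is centred at
conditional expectations taken one memory length in the past. A variance
calculation then replaces the coupling with independent blocks, and the
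smallest eigenvalue is bounded by looking at windows with at most one point.
The proof covers local polynomials of every order and needs slightly weaker
assumptions.
\end{abstract}

\section{Introduction}

In a locally stationary Hawkes process the baseline hazard and the kernel
functions drift slowly with time. Mammen \cite{M2017} estimates them at a
given time point by local least squares, with splines in the lag and
polynomials in time, and derives a rate of convergence. This paper contains a
short and self-contained proof of that theorem. A journal version of
\cite{M2017} appeared as \cite{MM2023}; our statements and comparisons refer
to the text of \cite{M2017}. For a different class of locally stationary
Hawkes processes see \cite{RvSS2016}.

The main task is to keep a random Gram matrix of growing dimension away from
singularity. The usual approach is to bound its expectation from below and to
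prove concentration around the expectation. The second step requires
quantitative control of the dependence in the process. In \cite{M2017} this
control comes from the cluster representation, from tail bounds for extinction
times, and from a coupling with independent blocks that goes back to
\cite{RR2007} and \cite{HRR2015}. These are followed by a truncation and by
the inequalities of Rosenthal and Bernstein. The expectation is treated with a
resolvent formula for the covariance and a local stationary approximation. For
related estimators, \cite{EDD2017} uses cumulants, \cite{BLM2026} proves
concentration by a thinning representation, and \cite{DK2026} uses Poisson
embedding and coupling.

None of these tools is needed here. The regressors at time $t$ depend only on
the points in a window $[t-A,t)$. We centre the integrand of the Gram matrix
at its conditional expectation given the history up to $t-A$. The centred
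terms are exactly orthogonal at distances of at least $A$, however dependent
the process may be. The conditional expectation is easily bounded from below,
because an empty window shows the baseline and a window with one point shows
one value of the kernel. This bound is random, but its reciprocal is tight,
and that suffices for a rate in probability.

The ingredients have precedents. In discrete time, mixing arguments are
avoided by conditional lower bounds on the design in \cite{SMTJR2018} and, for
self-exciting processes, in \cite{ZRWM2020}. The paper \cite{HRR2015} bounds
the expected Gram matrix by a comparison with a Poisson process. In
\cite{SRR2024} parameters are recovered from intensities on the initial parts
of renewal excursions, where at most one point is in memory. Exponential
moments as in our Lemma~\ref{lem1} are known for stationary processes, see
\cite{HRR2015} and \cite{L2025}, and exponential martingales are used for
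bounds of this kind in \cite{Z2011}. The final least squares algebra is
standard in series estimation, see \cite{N1997}. What we add is the
observation that conditioning at lag $A$ makes these simple devices sufficient
for the whole theorem.

The model is as follows. Let $N=(N^{(1)},\dots,N^{(d)})^\intercal$ be a locally
finite point process on $(-\infty,T]$ whose components have no common points.
With respect to its history $(\F_t)$ it has the intensities
\begin{equation}\label{model}
\lambda^{(l)}(t)=\nu_0^{(l)}\Big(\frac tT\Big)+\sum_{m=1}^d\int_{[t-A,t)}
\mu_0^{(l,m)}\Big(t-s;\frac tT\Big)\dd N_s^{(m)},\qquad 1\le l\le d .
\end{equation}
The process is observed on $[0,T]$, and $T\to\infty$. For a fixed
$x_0\in(0,1)$ the targets are $\nu_0^*=\nu_0^{(1)}(x_0)$ and
$\mu_0^{*,(m)}(u)=\mu_0^{(1,m)}(u;x_0)$, $1\le m\le d$.
Section~\ref{secest} recalls the estimator, Section~\ref{secasy} states the
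result, and Section~\ref{secproofs} proves it.

\section{Estimation strategy}\label{secest}

Let $\psi_1,\dots,\psi_J$ be a basis of the $\R^d$-valued splines on $[0,A]$
of a fixed degree with equidistant knots. Let $K$ be a square integrable
probability density that vanishes outside $[-1,1]$, let $h\to0$ be a
bandwidth, and let $q\ge1$ be the fixed number of polynomial terms. With
$t_0=x_0T$ and $z_t=(t-t_0)/(Th)$ put
\begin{gather*}
w(t)=\frac{K(z_t)}{Th},\qquad P_t=(1,z_t,\dots,z_t^{q-1})^\intercal,\qquad
X_t=U_t\otimes P_t,\\
U_t=\Big(1,\int_{[t-A,t)}\psi_1(t-s)^\intercal\dd N_s,\ \dots,\
\int_{[t-A,t)}\psi_J(t-s)^\intercal\dd N_s\Big)^\intercal .
\end{gather*}
For $\theta=(\theta_{j,k})_{0\le j\le J,\,1\le k\le q}$ the fitted intensity
is $\theta^\intercal X_t$. The vector $\hat\theta$ minimizes
$-2\hat\tau^\intercal\theta+\theta^\intercal\Delta\theta$, where
\[
\hat\tau=\int w(t)X_t\dd N_t^{(1)},\qquad
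\Delta=\int w(t)X_tX_t^\intercal\dd t .
\]
Thus $\hat\theta=\Delta^{-1}\hat\tau$ if $\Delta$ is invertible; otherwise its
value is immaterial. The estimators of \cite{M2017} are
\[
\hat\nu^*=\hat\theta_{0,1},\qquad
\hat\mu^*(u)=\sum_{j=1}^J\hat\theta_{j,1}\psi_j(u).
\]

\section{Asymptotic analysis}\label{secasy}

We work under three conditions.

\begin{itemize}
\item[(B1)] For $x\le1$ the functions $\nu_0^{(l)}(x)$ are bounded and bounded
away from $0$, and the functions $\mu_0^{(l,m)}(s;x)$, $s\in[0,A]$, are
nonnegative and bounded. The matrix $\Gamma$ with entries
$\Gamma_{lm}=\int_0^A\sup_{x\le1}\mu_0^{(l,m)}(s;x)\dd s$ has spectral radius
less than $1$. For each $T$ and $l$,
$\sup_{t\le0}\E\lambda^{(l)}(t)<\infty$.

\item[(B2)] $J^2/(hT)\to0$.

\item[(B3)] There are coefficients $\theta^*_{j,k}$, which may depend on $T$,
and a sequence $\varepsilon_T\to0$ such that, for $|x-x_0|\le h$, $u\in[0,A]$
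and $1\le m\le d$,
\begin{align*}
\Big|\nu_0^{(1)}(x)-\sum_{k=1}^q\theta^*_{0,k}(x-x_0)^{k-1}\Big|
&\le\varepsilon_T,\\
\Big|\mu_0^{(1,m)}(u;x)-\sum_{k=1}^q\sum_{j=1}^J
\theta^*_{j,k}\psi_j^{(m)}(u)(x-x_0)^{k-1}\Big|&\le\varepsilon_T .
\end{align*}
\end{itemize}

\begin{theorem}\label{theo1}
Under (B1)--(B3), $\Delta$ is invertible with probability tending to one, and
for $m=1,\dots,d$
\[
|\hat\nu^*-\nu_0^*|+\Big(\int_0^A\big[\hat\mu^{*,(m)}(u)-\mu_0^{*,(m)}(u)
\big]^2\dd u\Big)^{1/2}
=O_P\Big(\varepsilon_T+\sqrt{\frac J{hT}}\Big).
\]
\end{theorem}

This contains Theorem 1 of \cite{M2017}. Condition (B1) follows from (A1)
there. Its last sentence only fixes the version of the process. It holds
trivially if $\mu_0$ vanishes for $x<0$, as in the support condition of (A1).
It also holds, without that condition, for the cluster process used in
\cite{M2017}, whose $k$th generation has mean intensity at most
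$\Gamma^k\sup_x\nu_0(x)$. Condition (B3) is (A5), and (B2) is weaker than
(A4), which requires $J(\log T)^5/\sqrt{hT}\to0$ among other things. The
smoothness condition (A2) is not needed. Our conditions on $K$ are implicit in
\cite{M2017}, where the formula for $\Delta$ presupposes support in $[-1,1]$
and the proof treats $K$ as bounded.

The result of \cite{M2017} for stationary processes follows as well. There
$\nu_0$ and $\mu_0$ do not depend on $x$, and the estimator
$(\hat\nu,\hat\mu)$ is defined with $q=1$ and with $w=1/T$ on $[0,T]$.

\begin{corollary}\label{cor1}
Let $N$ be a stationary Hawkes process of finite mean intensity, with positive
baselines and nonnegative kernels on $[0,A]$, and let $\Gamma$ have spectral
radius less than $1$. Assume $J^2/T\to0$ and (B3) with $q=1$. Then
$|\hat\nu-\nu_0^{(1)}|$ and the $L_2$ errors of the components of $\hat\mu$
are $O_P(\varepsilon_T+\sqrt{J/T})$.
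\end{corollary}

\section{Proofs}\label{secproofs}

We write $c$ and $C$ for positive constants that do not depend on $T$, $t$,
$J$ or $h$ and that may change between occurrences. The Euclidean norm is
$|\cdot|$, the $L_2[0,A]$ norm is $\|\cdot\|$, the Frobenius norm is
$\|\cdot\|_F$, and $\succeq$ is the order of symmetric matrices. Let
\[
Z_t=\text{the number of points of all types in }[t-A,t).
\]
We use three textbook facts on point processes with an intensity. For the
first two see \cite{B1981}, and for the third see Sections 7.2 and 7.3 of
\cite{DV2003}.

\begin{itemize}
\item[(F1)] \emph{Exponential supermartingale.} For bounded deterministic
$f_l\ge0$ and a bounded interval $I$,
\[
\E\exp\Big(\sum_l\int_If_l\dd N^{(l)}
-\sum_l\int_I(e^{f_l(s)}-1)\lambda^{(l)}(s)\dd s\Big)\le1 .
\]
\item[(F2)] \emph{Isometry.} Let
$\mathrm dM_t=\mathrm dN^{(1)}_t-\lambda^{(1)}(t)\dd t$. For predictable $H$,
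$\E|\int H_t\dd M_t|^2=\E\int|H_t|^2\lambda^{(1)}(t)\dd t$ if the right side
is finite.
\item[(F3)] \emph{Likelihood formula.} Let
$\Lambda=\sum_l\int_s^t\lambda^{(l)}(u)\dd u$. Given $\F_s$, the probability
of no point in $(s,t)$ is $e^{-\Lambda}$. The probability of exactly one
point, of type $m$ and located in $\mathrm du$, is
$\lambda^{(m)}(u)e^{-\Lambda}\dd u$. In each case $\lambda$ and $\Lambda$ are
computed from \eqref{model} on the path in question.
\end{itemize}

The estimators and (B3) depend only on the span of the $\psi_j$, so we take
the $\psi_j$ to be orthonormal. On each knot interval, whose length is at
least $c/J$, a spline $g$ is a polynomial of fixed degree. Equivalence of
norms on such polynomials gives $|g(u)|^2\le CJ\|g\|^2$. For the spline
$g=\sum_j\psi_j^{(m)}(u)\psi_j$ we have
$g^{(m)}(u)=\|g\|^2=\sum_j\psi_j^{(m)}(u)^2$, so this sum is at most $CJ$.
Therefore
\begin{equation}\label{basic}
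|X_t|^2\le CJ(1+Z_t)^2\quad\text{if }|z_t|\le1,\qquad
\int w\dd t=1,\qquad \int w^2\dd t\le\frac C{hT}.
\end{equation}

The first lemma bounds all moments of $Z_t$.

\begin{lemma}\label{lem1}
Under (B1), $\E e^{cZ_t}\le C$ for all $t\le T$.
\end{lemma}

\begin{proof}
The vector $v^\intercal=\mathbf 1^\intercal\sum_{k\ge0}\Gamma^k$ has positive
entries and satisfies
$v^\intercal\Gamma=v^\intercal-\mathbf 1^\intercal\le\gamma v^\intercal$
entrywise for some $\gamma<1$. Rescale it so that $\max_lv_l=1$, and choose
$\alpha>0$ with $\kappa=\gamma e^{\alpha(A+1)}<1$. For $s<t$ put
$f_l(s)=\alpha v_le^{-\alpha(t-s)}$, and let
\[
Y=\sum_l\int_{(-\infty,t)}f_l\dd N^{(l)},\qquad
V=\sum_l\int_{-\infty}^t(e^{f_l(s)}-1)\lambda^{(l)}(s)\dd s .
\]
Almost surely $Y<\infty$: the part from $s\le0$ has finite mean by (B1), and
the rest is a finite sum.

Since $f_l\le\alpha$, we have $e^{f_l}-1\le e^\alpha f_l$. Insert
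\eqref{model} into $V$. The baselines contribute at most $C$. A point of type
$m$ at time $u<t$ contributes at most
\[
e^\alpha\sum_l\int_u^{\min(u+A,t)}f_l(s)\,
\mu_0^{(l,m)}\Big(s-u;\frac sT\Big)\dd s
\le e^{\alpha(A+1)}\sum_lf_l(u)\Gamma_{lm}\le\kappa f_m(u).
\]
Hence $V\le C+\kappa Y$. Apply (F1) on $(s_0,t)$ and let $s_0\to-\infty$.
Fatou's lemma gives $\E e^{Y-V}\le1$, and so $\E e^{(1-\kappa)Y}\le e^C$.
Finally, $Y\ge\alpha e^{-\alpha A}(\min_lv_l)Z_t$.
\end{proof}

Next we look at a single window.

\begin{lemma}\label{lem2}
Under (B1), for all $t\le T$, almost surely
\[
\E[U_tU_t^\intercal\mid\F_{t-A}]\succeq c\,e^{-CZ_{t-A}}I_{J+1}.
\]
\end{lemma}

\begin{proof}
Put $s=t-A$. Almost surely $s$ is not a point of $N$. On a path with at most
one point in $(s,t)$, at most $Z_s+1$ points affect the intensity on $(s,t)$.
Each of them adds at most $\sum_{l,m}\Gamma_{lm}$ to $\Lambda$, so
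$\Lambda\le C(1+Z_s)$. Also $\lambda^{(m)}\ge\nu_0^{(m)}\ge c$. Thus the
probability and the densities in (F3) are all at least $ce^{-CZ_s}$.

Let $\beta=(a,b_1,\dots,b_J)^\intercal$ and $g=\sum_jb_j\psi_j$. If the window
is empty, then $\beta^\intercal U_t=a$. If its only point has type $m$ and
lies at $t-u$, then $\beta^\intercal U_t=a+g^{(m)}(u)$. Discarding all other
configurations, we get
\[
\E[(\beta^\intercal U_t)^2\mid\F_s]\ge ce^{-CZ_s}
\Big(a^2+\sum_{m=1}^d\int_0^A\big(a+g^{(m)}(u)\big)^2\dd u\Big).
\]
Because $(g^{(m)})^2\le2a^2+2(a+g^{(m)})^2$, the bracket is at least
$c(a^2+\|g\|^2)=c|\beta|^2$.
\end{proof}

We now average over the windows. Let $\sigma$ be the smallest eigenvalue of
$\Delta$.

\begin{lemma}\label{lem3}
Under (B1) and (B2), $\mathbb P(\sigma>0)\to1$ and $1/\sigma=O_P(1)$.
\end{lemma}

\begin{proof}
With a jointly measurable version of the conditional expectation, define
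\[
D_t=X_tX_t^\intercal-\E[X_tX_t^\intercal\mid\F_{t-A}],\qquad
\bar\Delta=\int w(t)\,\E[X_tX_t^\intercal\mid\F_{t-A}]\dd t .
\]
By \eqref{basic} and Lemma~\ref{lem1}, $\E\|D_t\|_F^2\le\E|X_t|^4\le CJ^2$ for
$|z_t|\le1$. If $t'\ge t+A$, then $D_t$ is $\F_{t'-A}$-measurable and
$\E[D_{t'}\mid\F_{t'-A}]=0$, so that $\E\operatorname{tr}(D_tD_{t'})=0$. As
$\Delta-\bar\Delta=\int w(t)D_t\dd t$, it follows that
\begin{equation}\label{var}
\E\|\Delta-\bar\Delta\|_F^2
\le CJ^2\iint_{|t-t'|<A}w(t)w(t')\dd t\dd t'
\le CJ^2\int w^2\dd t\le\frac{CJ^2}{hT}\to0 .
\end{equation}

Since $X_tX_t^\intercal=U_tU_t^\intercal\otimes P_tP_t^\intercal$,
Lemma~\ref{lem2} gives
\[
\bar\Delta\succeq c\,I_{J+1}\otimes S,\qquad
S=\int w(t)e^{-CZ_{t-A}}P_tP_t^\intercal\dd t .
\]
For a unit vector $b\in\R^q$ put $p(t)=w(t)(b^\intercal P_t)^2\le q\,w(t)$.
Its integral $m_b=\int K(z)(\sum_kb_kz^{k-1})^2\dd z$ is positive, because a
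nonzero polynomial has finitely many zeros. By compactness $m_b\ge c$ for all
unit vectors $b$. Jensen's inequality for the probability density $p/m_b$
yields
\[
b^\intercal Sb\ge m_b\exp\Big(-\frac C{m_b}\int p(t)Z_{t-A}\dd t\Big)
\ge c\,e^{-C\bar Z},\qquad\text{where }\bar Z=\int w(t)Z_{t-A}\dd t .
\]
Consequently $\sigma\ge ce^{-C\bar Z}-\|\Delta-\bar\Delta\|_F$. Here
$\E\bar Z\le C$ by Lemma~\ref{lem1}. Markov's inequality and \eqref{var} show
that, for every $R>0$,
\[
\limsup_{T\to\infty}\mathbb P\big(\sigma<\tfrac c2e^{-CR}\big)\le C/R .
\]
This proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo1}]
Put $\vartheta_{j,k}=h^{k-1}\theta^*_{j,k}$ and
$r(t)=\lambda^{(1)}(t)-\vartheta^\intercal X_t$. Since $hz_t=t/T-x_0$,
condition (B3) gives $|r(t)|\le\varepsilon_T(1+Z_t)$ for $|z_t|\le1$. Define
\[
B^2=\int w(t)r(t)^2\dd t,\qquad \xi=\int w(t)X_t\dd M_t .
\]
By Lemma~\ref{lem1}, $\E B^2\le C\varepsilon_T^2$. By (F2), \eqref{basic}, the
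bound $\lambda^{(1)}(t)\le C(1+Z_t)$ and Lemma~\ref{lem1},
\[
\E|\xi|^2\le CJ\int w(t)^2\,\E(1+Z_t)^3\dd t\le\frac{CJ}{hT}.
\]

Suppose that $\sigma>0$, and let $y=\hat\theta-\vartheta$. Substituting
$\mathrm dN^{(1)}_t=\mathrm dM_t+(X_t^\intercal\vartheta+r(t))\dd t$ in
$\hat\tau$, we get $\Delta y=\xi+\int w(t)X_tr(t)\dd t$. Multiply by
$y^\intercal$, and use the Cauchy--Schwarz inequality together with
$\sigma|y|^2\le y^\intercal\Delta y=\int w(t)(y^\intercal X_t)^2\dd t$. This
gives
\[
y^\intercal\Delta y\le|y|\,|\xi|+(y^\intercal\Delta y)^{1/2}B
\le(y^\intercal\Delta y)^{1/2}\big(\sigma^{-1/2}|\xi|+B\big).
\]
Hence, by Lemma~\ref{lem3},
\[
|y|\le\sigma^{-1}|\xi|+\sigma^{-1/2}B
=O_P\Big(\sqrt{\frac J{hT}}+\varepsilon_T\Big).
\]
Finally, (B3) at $x=x_0$ and the orthonormality of the $\psi_j$ give
\[
|\hat\nu^*-\nu_0^*|\le|y|+\varepsilon_T,\qquad
\|\hat\mu^{*,(m)}-\mu_0^{*,(m)}\|\le|y|+\sqrt A\,\varepsilon_T .\qedhere
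\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
The condition $h\to0$ was not used above; it only serves to place the windows
inside the observation period. Take $q=1$, $x_0=h=1/2$ and $K=1/2$ on
$[-1,1]$, so that $w=1/T$ on $[0,T]$. Boundedness of the kernels entered only
through $\lambda^{(1)}(t)\le C(1+Z_t)$. The kernels $\mu_0^{(1,m)}$ are
bounded, because by (B3) they lie within a finite uniform distance of a
spline. So the proof of Theorem~\ref{theo1} applies. It also applies with $w$
uniform on $[A,T]$, a choice that uses no points before time $0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLM2026} Baars, J.R., Laeven, R.J.A. and Mandjes, M.R.H. (2026).
Graphon Hawkes processes: sparse estimation and network recovery.
arXiv:2610.16677.

\bibitem{B1981} Br\'emaud, P. (1981). \emph{Point Processes and Queues:
Martingale Dynamics.} Springer, New York.

\bibitem{DV2003} Daley, D.J. and Vere-Jones, D. (2003). \emph{An Introduction
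to the Theory of Point Processes, Vol.~I}, 2nd ed. Springer, New York.

\bibitem{DK2026} Davis, L. and Kresin, C. (2026). Optimal estimating equations
for compact-memory Hawkes processes. arXiv:2606.22730.

\bibitem{EDD2017} Eichler, M., Dahlhaus, R. and Dueck, J. (2017). Graphical
modeling for multivariate Hawkes processes with nonparametric link functions.
\emph{J. Time Series Anal.} 38, 225--242.

\bibitem{HRR2015} Hansen, N.R., Reynaud-Bouret, P. and Rivoirard, V. (2015).
Lasso and probabilistic inequalities for multivariate point processes.
\emph{Bernoulli} 21, 83--143.

\bibitem{L2025} Leblanc, T. (2025). Exponential moments for Hawkes processes
under minimal assumptions. arXiv:2505.15253.

\bibitem{M2017} Mammen, E. (2017). Nonparametric estimation of locally
stationary Hawkes processes. arXiv:1707.04469.

\bibitem{MM2023} Mammen, E. and M\"uller, M. (2023). Nonparametric estimation
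of locally stationary Hawkes processes. \emph{Bernoulli} 29, 2062--2083.

\bibitem{N1997} Newey, W.K. (1997). Convergence rates and asymptotic normality
for series estimators. \emph{J. Econometrics} 79, 147--168.

\bibitem{RR2007} Reynaud-Bouret, P. and Roy, E. (2007). Some non asymptotic
tail estimates for Hawkes processes. \emph{Bull. Belg. Math. Soc. Simon
Stevin} 13, 883--896.

\bibitem{RvSS2016} Roueff, F., von Sachs, R. and Sansonnet, L. (2016). Locally
stationary Hawkes processes. \emph{Stochastic Process. Appl.} 126, 1710--1743.

\bibitem{SMTJR2018} Simchowitz, M., Mania, H., Tu, S., Jordan, M.I. and Recht,
B. (2018). Learning without mixing: towards a sharp analysis of linear system
identification. \emph{Proc. 31st Conference on Learning Theory}, 439--473.

\bibitem{SRR2024} Sulem, D., Rivoirard, V. and Rousseau, J. (2024). Bayesian
estimation of nonlinear Hawkes processes. \emph{Bernoulli} 30, 1257--1286.

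\bibitem{ZRWM2020} Zheng, L., Raskutti, G., Willett, R. and Mark, B. (2020).
Context-dependent self-exciting point processes: models, methods, and risk
bounds in high dimensions. arXiv:2003.07429.

\bibitem{Z2011} Zhu, L. (2011). Process-level large deviations for nonlinear
Hawkes point processes. arXiv:1108.2431.

\end{thebibliography}

\end{document}
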